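\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Sharp Constants in the Completion-Time Bounds\\ for Dominant Resource Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dominant Resource Fairness (DRF) divides $D$ resources among jobs without knowing their sizes. Blue, Im, and Lindermayr recently showed that its competitive ratio for the $\ell_q$ norm of completion times is $\Theta(\min\{qD^{1/(q+1)},D\})$. They asked for the optimal constants, especially for few resources.

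We show that, for two resources and simultaneous arrivals, the ratio for total completion time is exactly the root $\mu\approx2.6968$ of $\mu^3(\mu-2)=(\mu+1)^2$. For every fixed $q$, we prove that the ratio divided by $D^{1/(q+1)}$ converges as $D\to\infty$, with or without release times, and that the limit is $q+O(1)$. Without release times, we identify the limit as the best constant in a one-dimensional inequality. For $q=1$ it lies between $1.340$ and $1.363$, and it stays below $1.44$ with release times. The previous ranges were $[1,4]$ and $[1,8]$. Finally, the ratio is $(1+o(1))(D+1)$ when $q/D\to\infty$.
\end{abstract}

\section{Introduction}

A cluster scheduler has to divide several resources among jobs whose sizes it does not know. \emph{Dominant Resource Fairness} (DRF), introduced by Ghodsi et al.~\cite{GZH}, equalizes the share that each job receives of the resource it needs most. The rule is widely used because of its fairness and incentive properties. Its cost in efficiency is measured by the competitive ratio, which compares its completion times with those of an optimal offline schedule.

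Blue, Im, and Lindermayr~\cite{BIL} determined the order of this ratio. With $D$ resources and the $\ell_q$ norm of completion times, it lies between $1/40$ and $144$ times $\min\{qD^{1/(q+1)},D\}$. For total completion time, they proved the lower bound $1+\sqrt D$ and the upper bounds $4\sqrt D+1$ without release times and $8\sqrt D+2$ with them. Even for two resources, their bounds leave the range from $2.41$ to $3.74$. To our knowledge these are the best known bounds, and their paper ends with the following problem.
\begin{quote}
\emph{What are the optimal constants in the competitive ratio of DRF?}
\end{quote}

\subsection{Our Results}

Let $\rho_q(D)$ be the competitive ratio of DRF for the $\ell_q$ norm when all jobs are released at time zero, and let $\bar\rho_q(D)$ be the ratio with arbitrary release times. All results allow general demands and rate caps. Table~\ref{tab} summarizes the case $q=1$.

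\paragraph{The exact ratio for two resources.}
We prove that $\rho_1(2)\approx2.6968$ is the root $\mu>2$ of $\mu^3(\mu-2)=(\mu+1)^2$ (Theorem~\ref{thm:two}). We also narrow the range for three resources (Theorem~\ref{thm:three}) and show that the lower bound $1+\sqrt D$ is not tight for any $D\ge2$ (Proposition~\ref{prop:strict}).

\paragraph{Sharp asymptotics in the dimension and norm.}
For every real $q\ge1$, there are constants $\gamma_q\le\bar\gamma_q$, both of the form $q+O(1)$, such that
\[
 \rho_q(D)=(\gamma_q+o(1))D^{1/(q+1)}
 \quad\text{and}\quad
 \bar\rho_q(D)=(\bar\gamma_q+o(1))D^{1/(q+1)}
 \qquad(D\to\infty).
\]
See Theorems~\ref{thm:limit} and~\ref{thm:values}. If $q\to\infty$, both ratios are asymptotic to $qD^{1/(q+1)}$ when $D/q\to\infty$, and to $D+1$ when $D/q\to0$ (Theorem~\ref{thm:largeq}). For all $D$ and $q$, Theorem~\ref{thm:all} gives
\begin{equation}\label{eq:all}
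 \bar\rho_q(D)\le1+(q+1)^{1/q}\min\bigl\{(q+2)D^{1/(q+1)},D\bigr\}.
\end{equation}

\paragraph{The leading constant.}
The number $\gamma_q$ is the best constant in an inequality for step functions on the half-line (Theorem~\ref{thm:ladder}). This yields $1.340<\gamma_1<1.363$, as well as a sequence of finite problems that approximates $\gamma_1$ to any precision (Proposition~\ref{prop:finite}). We do not obtain a closed form for $\gamma_q$, or the exact value of $\rho_1(D)$ for a fixed $D\ge3$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Previous bounds~\cite{BIL} & This paper\\
\midrule
$\rho_1(2)$ & $[2.414,\,3.733]$ & exactly $\mu\approx2.6968$\\
$\rho_1(3)$ & $[2.732,\,4.646]$ & $[3.154,\,3.381]$\\
$\rho_1(D)/\sqrt D$ as $D\to\infty$ & $[1,\,4]$ & limit in $(1.340,\,1.363)$\\
$\bar\rho_1(D)/\sqrt D$ as $D\to\infty$ & $[1,\,8]$ & limit in $(1.340,\,1.44)$\\
$\rho_1(D)$, every $D$ & $\le4\sqrt D+1$ & $\le2\sqrt D+2$\\
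$\bar\rho_1(D)$, every $D$ & $\le8\sqrt D+2$ & $\le\sqrt{6D}+\sqrt6+1$\\
\bottomrule
\end{tabular}
\caption{The competitive ratio of DRF for total completion time.}\label{tab}
\end{table}

\subsection{Overview of the Analysis}

\paragraph{Moving bottlenecks.}
In the instance behind the bound $1+\sqrt D$, all jobs have one size. With several sizes, different resources can be the bottleneck of DRF one after another, while the optimum serves them in parallel. For two resources, we track the accumulated difference of the two loads. A sum-of-squares identity bounds the cost on each interval where this difference keeps its sign. Equality holds for an instance whose bottleneck moves exactly once.

\paragraph{Causing and suffering congestion.}
For large $D$, the jobs of a worst instance play two roles. Some make the common rate of DRF small. The others occupy almost all resources, finish very early in the optimum, and account for almost all of the cost of DRF. We show that the two roles can be separated at negligible loss. What remains is a problem without the parameter $D$: how much congestion can an instance of a given optimal cost cause?

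\paragraph{Ladders.}
Sampling the jobs that a schedule runs at one moment produces a sorted list of sizes, which we call a ladder. Ladders describe the remaining problem exactly. We bound their congestion by distributing them over a continuum of single machines.

\subsection{Other Related Work}

With one resource and no caps, DRF is Round Robin. Without release times, its ratio is $2$ for $q=1$~\cite{MPT} and $(q+1)^{1/q}$ for integer $q$~\cite{MV,JKSW}. With release times and $q=1$, it lies between $2.19$~\cite{JLM} and $3$~\cite{JLZ}. Proportional Fairness has a ratio independent of $D$~\cite{IKM}, and J\"ager, Lindermayr, and Zondervan~\cite{JLZ} recently showed that it is at most $4$.

From~\cite{BIL} we take one-shot DRF, the notions of congestion and effective mass, the idea of charging jobs to individual resources, and the use of geometrically spaced sizes for large $q$. Beaumont et al.~\cite{BBEM} showed that caps do not raise the ratio $2$ on one resource, by adding a capacity bound to a cap bound. Lemma~\ref{lem:caps} carries this idea to several resources. Our fractional cost is the mean-busy-time objective~\cite{Goe} and its analogue for higher powers, and Section~\ref{sec:all} is a form of dual fitting~\cite{AGK}. We also use systematic sampling~\cite{Mad} and the random-order representation of the Jaccard index~\cite{Bro}.

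\subsection{Organization of the Paper}

Section~\ref{sec:model} contains the model and some reductions. Section~\ref{sec:total} treats total completion time with few resources, and Section~\ref{sec:norms} treats general norms. Section~\ref{sec:const} evaluates the leading constants. The numerical bound with release times is proved in Appendix~\ref{app:release}.

\section{Model and Algorithms}\label{sec:model}

\subsection{Multidimensional Scheduling}

There are $D$ resources of unit capacity and finitely many jobs. Job $j$ has a size $p_j>0$, a release time $r_j\ge0$, a rate cap $u_j\in(0,\infty]$, and demands $a_{jd}\in[0,1]$ with $\max_da_{jd}=1$. It is \emph{uncapped} if $u_j=\infty$. We also give it a weight $w_j>0$, to be read as a number of identical copies. A schedule runs job $j$ at a rate $x_j(t)\in[0,u_j]$, starting no earlier than $r_j$, subject to $\sum_jw_ja_{jd}x_j(t)\le1$ for every $d$. The job completes at the time $C_j$ when it has received $p_j$ units of processing.

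The \emph{cost} of a schedule is $\sum_jw_jC_j^q$, and $\opt$ is the minimum cost. A competitive ratio is thus the $q$th root of a worst-case ratio of costs. The model of~\cite{BIL} has unit weights and finite caps. Lemma~\ref{lem:weights} shows that our extension does not change the ratios.

We fix a feasible \emph{comparison schedule}, optimal unless stated otherwise. Let $C_j^*$ be its completion times, and let $y_j(t)$ be $w_j$ times its rate for job $j$. Then
\[
 \int_0^\infty y_j=w_jp_j,\qquad \sum_ja_{jd}y_j(t)\le1,\qquad \sum_jy_j(t)\le D.
\]
Its \emph{fractional cost} $L:=\int_0^\infty t^q\sum_jy_j(t)/p_j\dd t$ is at most its cost.

\subsection{Dominant Resource Fairness and One-Shot DRF}

DRF raises the rates of all active jobs together. It stops raising a job when the job reaches its cap or uses a saturated resource. \emph{One-shot DRF}~\cite{BIL} gives each job of the active set $A$ the rate $\min\{u_j,\lambda(A)\}$, where
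\[
 \lambda(A):=\sup\Bigl\{\lambda:\sum_{j\in A}w_ja_{jd}\min\{u_j,\lambda\}\le1\text{ for all }d\Bigr\}\in(0,\infty].
\]
We use one result of~\cite[Lemma~1]{BIL}: on every instance with unit weights and finite caps, no job completes later under DRF than under one-shot DRF.

From now on, $x_j$, $C_j$, and $\alg$ denote the rates, completion times, and cost of one-shot DRF. We write $s$ for time in this schedule and $t$ for time in the comparison schedule. Let $\lambda(s)$ be the common rate at time $s$ and let $c(s):=1/\lambda(s)$ be the \emph{congestion}. Put $z_j(s):=\min\{1,u_jc(s)\}$ if $j$ is active and $z_j(s):=0$ otherwise. If $c(s)>0$, then $x_j=\lambda z_j$ and some resource is saturated. Hence
\begin{equation}\label{eq:c}
 c(s)=\max_d\sum_jw_ja_{jd}z_j(s)
 =\max_d\int_0^\infty\sum_j\frac{a_{jd}y_j(t)z_j(s)}{p_j}\dd t.
\end{equation}
Let $E_j$ be the set of times at which $j$ is active and runs below its cap, and let $\delta_j:=|E_j|$. Then
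\begin{equation}\label{eq:delay}
 \int_{E_j}\lambda\le p_j
 \qquad\text{and}\qquad
 C_j-\delta_j\le r_j+p_j/u_j\le C_j^*.
\end{equation}
The \emph{delay curve} of an instance $I$ is $T_I(p):=\sup\{s:\int_0^s\lambda\le p\}$.

For an uncapped zero-release instance, we use the service level $\sigma=\int_0^s\lambda$ as the variable. The unfinished weight and the congestion are
\[
 m(\sigma)=\sum_{j:p_j>\sigma}w_j,\qquad
 \phi(\sigma)=\max_d\sum_{j:p_j>\sigma}w_ja_{jd}.
\]
In this case $T_I(p)=\int_0^p\phi$, and $\alg=\int m\phi$ for $q=1$.

\subsection{Reductions}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\ell:[0,\infty)\to(0,\infty]$ be a step function and let $e_j\ge r_j$. Suppose that $\int_{r_j}^{e_j}\min\{u_j,\ell\}\le p_j$ for every $j$, and that $\lambda(\{j:r_j\le s<e_j\})\le\ell(s)$ for every $s$. Then $C_j\ge e_j$ for all $j$, and $\lambda\le\ell$. In particular, adding jobs or raising weights or demands never raises $\lambda(s)$ and never lowers a completion time.
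\end{lemma}

\begin{proof}
The function $\lambda(A)$ is nonincreasing in $A$. Hence $\lambda\le\ell$ until the first time that some job $j$ completes before $e_j$. By then, this job has received less than $\int_{r_j}^{e_j}\min\{u_j,\ell\}\le p_j$, so there is no such time. For the last claim, take $\ell$ and $e_j$ from the original run, with $e_j=r_j$ for new jobs.
\end{proof}

\begin{lemma}\label{lem:weights}
The ratio $\bar\rho_q(D)$ is the supremum of $(\alg/\opt)^{1/q}$ over all weighted instances with $D$ resources. The same holds for $\rho_q(D)$ and zero-release instances.
\end{lemma}

\begin{proof}
The cited lemma bounds the ratio by the supremum. Conversely, take a weighted instance, raise every zero demand to $\eps$, and raise every weight by a factor at most $1+\eps$ to a rational number. This does not lower $\alg$. An optimal schedule becomes feasible again when slowed down by a factor $1+O(D\eps)$. Choose $k$ such that all $kw_j$ are integers, and replace job $j$ by $kw_j$ unit-weight jobs with size $p_j/k$ and cap $\min\{1,u_j/k\}$. This multiplies $\alg$ by $k$ and $\opt$ by at most $k$. All demands are now positive, so DRF coincides with one-shot DRF.
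\end{proof}

We will use two ways of splitting a job. Neither changes the run of one-shot DRF.
\begin{itemize}
\item \textbf{Binary demands.} For $\theta\in(0,1)$, give weight $w_j\dd\theta$ to a copy of $j$ that has demand one on $\{d:a_{jd}>\theta\}$ and zero elsewhere. There are finitely many distinct copies, and all loads and costs are preserved. So we may assume that each job demands a set $R_j$ of resources.
\item \textbf{Fractional cost.} Divide time into short windows. Replace an uncapped job by one job of the same size per window, of weight $\int_{\text{window}}y_j/p_j$. The cost of these jobs in the comparison schedule tends to the fractional cost of $j$. So in lower bounds we may charge uncapped jobs their fractional cost.
\end{itemize}

\begin{lemma}[Removing rate caps]\label{lem:caps}
For every zero-release instance $I$, there is an uncapped zero-release instance $I'$ with the same resources and congestion, which has a schedule of fractional cost $L'\le\opt(I)$. For $q=1$, moreover,
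\[
 \alg(I)-\alg(I')\le\opt(I)-L'.
\]
\end{lemma}

\begin{proof}
While $c>0$, view $z_j$ as a nonincreasing step function of $\sigma=\int_0^s\lambda$. For $\theta\in(0,1)$, create an uncapped \emph{layer} of $j$ with demands $a_{jd}$, weight $w_j\dd\theta$, and size $p_j(\theta):=|\{\sigma:z_j>\theta\}|$. Merge equal layers and discard empty ones. At level $\sigma$, the unfinished layers of $j$ have weight $w_jz_j$. Hence the congestion is unchanged.

Let $f_j:=p_j-\int z_j\dd\sigma$ be the processing that $j$ receives while $c=0$. Pass the work that the optimum does on $j$ to its layers, in order of decreasing $\theta$. Layer $\theta$ is served when $f_j+\int_0^\theta p_j(\cdot)$ units of $j$ remain. This happens no later than $C_j^*-(f_j+\int_0^\theta p_j(\cdot))/u_j$, a nonnegative number. Thus $L'\le\opt(I)$. For $q=1$, the saving per unit weight of $j$ is at least
\[
 \frac{f_j}{u_j}+\frac1{u_j}\int_0^1(1-\theta)p_j(\theta)\dd\theta
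 =\frac{f_j}{u_j}+\frac1{u_j}\int\Bigl(z_j-\frac{z_j^2}2\Bigr)\dd\sigma.
\]
On the other hand, $z_j\dd\sigma=u_j\dd s$ whenever $0<z_j<1$. So the decrease in $\alg$ per unit weight of $j$ is only
\[
 \int_0^{C_j}(1-z_j)\dd s=\frac{f_j}{u_j}+\frac1{u_j}\int(z_j-z_j^2)\dd\sigma.\qedhere
\]
\end{proof}

Consequently, to prove $\rho_1(D)\le\mu$ for some $\mu\ge1$, it suffices to prove $\alg\le\mu L$ for all uncapped zero-release instances and all comparison schedules.

\section{Total Completion Time}\label{sec:total}

In this section, $q=1$, demands are binary, and the comparison schedule is arbitrary.

\begin{lemma}\label{lem:pairs}
For every choice of resources $d(j)\in R_j$, we have
\[
 2L\ge\sum_{j,k}w_jw_k\min\{p_j,p_k\}\,\ind[d(j)\in R_k\text{ and }d(k)\in R_j],
\]
where the sum is over ordered pairs and includes $j=k$.
\end{lemma}

\begin{proof}
Let $K_{jk}:=\int_0^\infty y_j(t)\int_0^ty_k(t')\dd t'\dd t$. The capacity of $d(j)$ gives $t\ge\sum_{k:d(j)\in R_k}\int_0^ty_k$. Hence $L\ge\sum_j\sum_{k:d(j)\in R_k}K_{jk}/p_j$. Since $K_{jk}+K_{kj}=w_jp_jw_kp_k$, we have $K_{jk}/p_j+K_{kj}/p_k\ge w_jw_k\min\{p_j,p_k\}$.
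\end{proof}

\subsection{Two Resources}

Let $\mu$ be the unique solution of $\sqrt{\mu(\mu-2)}=1+1/\mu$ with $\mu>2$. Equivalently, $\mu^3(\mu-2)=(\mu+1)^2$.

\begin{theorem}\label{thm:two}
We have $\rho_1(2)=\mu\approx2.6968$.
\end{theorem}

\begin{proof}
Set $\nu:=\mu/2$, $k:=(\mu^2-2\mu-1)/(4\mu)$, and $\beta:=2\sqrt{k\nu}\approx0.663$. The equation for $\mu$ says that $4k=(\sqrt\nu-\sqrt{\nu-1})^2$. Therefore $1-\beta=2\sqrt{k(\nu-1)}$.

Consider an uncapped zero-release instance. Let $A(\sigma)$, $B(\sigma)$, and $W(\sigma)$ be the weights of the jobs larger than $\sigma$ that demand $\{1\}$, $\{2\}$, and $\{1,2\}$, respectively. Put
\[
 Y:=B+W,\qquad M:=2B+W,\qquad \Delta:=A-B,\qquad h:=(\mu-1)Y-\beta M.
\]
Then $m=M+\Delta$ and $\phi=Y+\Delta^+$. Since $\mu-1>2\beta$, the function $h$ is a positive combination of $B$ and $W$. It is therefore nonnegative and nonincreasing. Expanding both sides verifies
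\begin{multline}\label{eq:sos}
 \nu\bigl((A+W)^2+B^2\bigr)-m\phi-\Delta h\\
 =\mu\Bigl(Y-\frac{\mu+1}{2\mu}M\Bigr)^2+
 \begin{cases}
 (\sqrt k\,M-\sqrt{\nu-1}\,\Delta)^2&\text{if }\Delta\ge0,\\
 (\sqrt k\,M+\sqrt\nu\,\Delta)^2&\text{if }\Delta\le0.
 \end{cases}
\end{multline}

\emph{Upper bound.}
Let $K(p):=\int_0^p\Delta$. For a job that demands both resources, choose $d(j)=1$ if $K(p_j)\ge0$ and $d(j)=2$ otherwise. Lemma~\ref{lem:pairs} gives
\[
 2L\ge\int(A^2+B^2+W^2)+2\sum_{j:R_j=\{1,2\}}w_j\max\Bigl\{\int_0^{p_j}A,\int_0^{p_j}B\Bigr\}.
\]
Almost everywhere on $\{K=0\}$ we have $\Delta=0$. So the maximum, as a function of $p_j$, has derivative $A$ on $\{K\ge0\}$ and $B$ on $\{K<0\}$. Hence
\[
 2L\ge\int_{\{K\ge0\}}\bigl((A+W)^2+B^2\bigr)+\int_{\{K<0\}}\bigl(A^2+(B+W)^2\bigr).
\]
On a component of $\{K>0\}$, the function $K$ starts at zero and stays nonnegative. Integration by parts gives $\int\Delta h=\int K'h\ge0$ over this component. By~\eqref{eq:sos}, the integral of $m\phi$ over $\{K\ge0\}$ is at most $\nu$ times the first integral above. Exchanging the resources gives the corresponding bound on $\{K<0\}$. Thus $\alg\le\mu L$, and Lemma~\ref{lem:caps} gives $\rho_1(2)\le\mu$.

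\emph{Lower bound.}
Let $A$, $B$, and $W$ vanish on $[1,\infty)$. On $[0,1)$, set $B:=(\mu-1)/(2\mu)$ and $W:=1/\mu$, so that $M=1$. Set
\[
 A:=B+\sqrt{k/(\nu-1)}\ \text{ on }[0,1-\beta),\qquad
 A:=B-\sqrt{k/\nu}\approx0.069\ \text{ on }[1-\beta,1).
\]
These functions are nonnegative and nonincreasing, so they define an instance. The right-hand side of~\eqref{eq:sos} vanishes, $h$ is constant on $[0,1)$, and $\int\Delta=2k-2k=0$. Hence $\alg=\nu\int((A+W)^2+B^2)$.

Run the single-resource jobs first, in order of size on each resource. Both resources become free at time $\int A=\int B$. Then run the job that needs both. The fractional cost is
\[
 \frac12\int(A^2+B^2+W^2)+\int AW=\frac12\int\bigl((A+W)^2+B^2\bigr)=\frac{\alg}{\mu}.\qedhere
\]
\end{proof}

\subsection{Three or More Resources}

\begin{theorem}\label{thm:three}
We have $265/84\le\rho_1(3)\le1+\sqrt{17/3}$. With release times, $\bar\rho_1(2)\le2+\sqrt3$ and $\bar\rho_1(3)\le2+\sqrt{17/3}$.
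\end{theorem}

\begin{proof}
Order the resources uniformly at random. Two nonempty sets $R,R'$ have the same first element with probability $|R\cap R'|/|R\cup R'|$. These numbers therefore define a positive semidefinite inner product $\langle e_R,e_{R'}\rangle$. Let $\zeta(s):=\sum_jw_jz_j(s)e_{R_j}$. Apply Lemma~\ref{lem:pairs} with $d(j)$ the first element of $R_j$, and use $\int_{\{c>0\}}z_jz_k\lambda\le\min\{p_j,p_k\}$. This gives
\[
 2L\ge\int_{\{c>0\}}\|\zeta\|^2\lambda\dd s.
\]
The vector $\alpha:=\sum_de_{\{d\}}$ satisfies $\langle\alpha,e_R\rangle=1$ for all $R$, and $\|\alpha\|^2=D$. For $D=2$ and $D=3$, respectively, let
\[
 \beta:=\tfrac12(e_1-e_2)+e_{12},\qquad
 \beta:=\tfrac19(2e_1-4e_2-4e_3+6e_{12}+6e_{13}+3e_{123}).
\]
Then $\langle\beta,e_R\rangle$ equals $1$ if $1\in R$, equals $2/9$ if $R=\{2,3\}$, and vanishes otherwise. Moreover, $\langle\alpha,\beta\rangle=1$, and $\|\beta\|^2$ is $3/2$ or $17/9$. At a time when resource $1$ is saturated,
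\[
 c\sum_jw_jz_j\le\langle\beta,\zeta\rangle\langle\alpha,\zeta\rangle
 \le\tfrac12\bigl(\langle\alpha,\beta\rangle+\|\alpha\|\|\beta\|\bigr)\|\zeta\|^2,
\]
where the last factor in front of $\|\zeta\|^2$ is the top eigenvalue of the rank-two form. By symmetry, the resulting bound holds whenever $c>0$. Multiplying by $\lambda$ and integrating yields $\sum_jw_j\delta_j\le(1+\|\alpha\|\|\beta\|)L$. The upper bounds follow from Lemma~\ref{lem:caps} without release times and from~\eqref{eq:delay} with them.

For the lower bound, take the following uncapped jobs and comparison schedule.
\[
\begin{array}{l|cccccc}
 R_j&\{1\}&\{1\}&\{2\}&\{1,2\}&\{3\}&\{1,2,3\}\\ \hline
 p_j&1&3&3&3&6&6\\
 w_j&9&1&4&2&3&4\\
 \text{runs during}&[0,9]&[9,12]&[0,12]&[12,18]&[0,18]&[18,42]
\end{array}
\]
Then $L=252$ and $\alg=23\cdot16+2\cdot14\cdot10+3\cdot7\cdot7=795$.
\end{proof}

\begin{proposition}\label{prop:strict}
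For every $D\ge2$, we have $\rho_1(D)>1+\sqrt D$.
\end{proposition}

\begin{proof}
In weighted form, the instance of~\cite{BIL} has a job of weight $1$ on each resource and a job of weight $\sqrt D$ on all resources, all of size $1$. Running the latter job last gives $\alg=(1+\sqrt D)L$. Replace the job on resource $1$ by weight $2\eps$ of size $1/2$ followed by weight $1-\eps$ of size $1$. Then $L$ grows by $\eps^2/2$, whereas $\alg$ grows by at least $\eps(D+\sqrt D)/2$.
\end{proof}

\section{Minimizing \texorpdfstring{$\ell_q$}{lq} Norms}\label{sec:norms}

We abbreviate $[f]:=\int_0^\infty qs^{q-1}f(s)\dd s$. Note that $[f(\theta\,\cdot)]=\theta^{-q}[f]$.

\subsection{An Upper Bound for All Parameters}\label{sec:all}

\begin{theorem}\label{thm:all}
Let $\xi>0$ solve $\xi^{q+1}=(q+1)\xi+q(D-1)$. Put $a:=q+1$ without release times and $a:=q+2$ with them, and let $\Gamma^{q+1}:=\min\{(q+1)a^q,D^q\}$. Then the competitive ratio of DRF is at most $1+\Gamma\xi$. For $q=1$ without release times, it is at most $\Gamma\xi$.
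\end{theorem}

For $q=1$ we have $\xi=1+\sqrt D$, which gives the last two rows of Table~\ref{tab}. In general, $\xi_0:=(q+1)^{1/q}D^{1/(q+1)}$ satisfies
\[
 \xi_0^{q+1}-(q+1)\xi_0\ge(q+1)\bigl(D-D^{1/(q+1)}\bigr)\ge q(D-1).
\]
Hence $\xi\le\xi_0$, which gives~\eqref{eq:all}.

At each time, write $y_j=y_j'+y_j''$, where $y'$ takes total rate $\min\{1,\sum_jy_j\}$ from the smallest jobs. Then $\sum_jy_j''\le D-1$. Moreover, $\sum_ja_{jd}y_j/p_j\le\sum_jy_j'/p_j$ for every $d$, because the numbers $a_{jd}y_j\le y_j$ sum to at most one. Define
\[
 N(\tau):=\int_\tau^\infty\sum_j\frac{y_j'(t)}{p_j}\dd t,\qquad
 \tilde N(\tau):=\int_0^1N\bigl(\tau v^{1/(q+1)}\bigr)\dd v,\qquad
 \hat c(s):=\sup_{s'\ge s}c(s').
\]
The part of $L$ due to $y'$ is $L_1:=[N]$, and $[\tilde N]=(q+1)L_1$.

\begin{lemma}\label{lem:sets}
If a set $E$ of times satisfies $\int_E\lambda\le p$, then for every $\tau>0$,
\[
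 |E|\le D\tau+pN(\tau)\qquad\text{and}\qquad|E|\le a\tau+p\tilde N(\tau).
\]
Moreover, $[\hat c]=O_q(L)$.
\end{lemma}

\begin{proof}
When $c(s)>0$, multiplying~\eqref{eq:c} by $\lambda(s)$ gives
\[
 1\le\lambda(s)N(\tau)+\int_0^\tau\sum_jy_j(t)\frac{x_j(s)}{p_j}\dd t.
\]
Integrating over $s\in E$ proves the first bound.

Now let $0\le\tau'\le\tau<s$ and $c(s)>0$. A job that is active at $s$ and has $y_j(t)>0$ for some $t\le\tau'$ is active throughout $[\tau,s]$. At each $s'\in[\tau,s]$, its rate is at least $\min\{u_j,1/\hat c(s')\}\ge z_j(s)/\hat c(s')$. Thus $p_j\ge z_j(s)\sigma(s)$, where $\sigma(s):=\int_\tau^s1/\hat c$. Splitting~\eqref{eq:c} at $t=\tau'$ gives $c(s)\le N(\tau')+\tau'/\sigma(s)$. The right-hand side is nonincreasing in $s$, so
\begin{equation}\label{eq:chat}
 \hat c(s)\le N(\tau')+\tau'/\sigma(s).
\end{equation}
The map $\sigma$ sends $E\cap(\tau,\infty)$ to a set of measure at most $p$, and $\mathrm ds=\hat c\dd\sigma$ with $\hat c$ nonincreasing. Taking $\tau'=\tau(\sigma/p)^{1/(q+1)}$ in~\eqref{eq:chat} gives
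\[
 |E\cap(\tau,\infty)|\le\int_0^p\hat c\dd\sigma\le(q+1)\tau+p\tilde N(\tau).
\]
This proves the second bound with $a=q+2$. Without release times, the same argument works with $\sigma(s)=\int_0^s1/\hat c$ and bounds all of $E$, so $a=q+1$ suffices.

Finally, put $\tau=s/2$ and $\tau'=\theta s$ with $\theta=2^{-q-2}$ in~\eqref{eq:chat}. We obtain $\hat c(s)\le N(\theta s)+2\theta\hat c(s/2)$, and hence $[\hat c]\le\theta^{-q}L_1+[\hat c]/2$. Since $[\hat c]$ is finite, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\Lambda(s)$ be whichever of $N(s/D)$ and $\tilde N(s/a)$ has $[\Lambda]=\Gamma^{q+1}L_1$. Lemma~\ref{lem:sets} gives $(\delta_j-s)^+\le p_j\Lambda(s)$ for all $j$ and $s>0$. By Taylor's formula, $\delta_j^q\le s^q+p_jV(s)$, where
\[
 V(s):=qs^{q-1}\Lambda(s)+\int_s^\infty q(q-1)v^{q-2}\Lambda(v)\dd v,
 \qquad\int_0^\infty V=q[\Lambda].
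\]
We have $\sum_jw_j\delta_j^q=\int\sum_jy_j(t)\delta_j^q/p_j\dd t$. Use $s=\Gamma t$ for the part $y'$ and $s=\Gamma\xi t$ for the part $y''$. Then
\[
 \sum_jw_j\delta_j^q\le\Gamma^qL_1+(\Gamma\xi)^q(L-L_1)
 +\Bigl(\frac1\Gamma+\frac{D-1}{\Gamma\xi}\Bigr)q\Gamma^{q+1}L_1=(\Gamma\xi)^qL.
\]
The first claim follows from~\eqref{eq:delay} and the triangle inequality. The computation holds for every comparison schedule, so the second claim follows from Lemma~\ref{lem:caps}.
\end{proof}

\subsection{The Limit for Many Resources}

For a delay curve $T$, define
\[
 V_T(s):=\sup_{p>0}\frac{(T(p)^q-s^q)^+}{p},\qquad F(T):=\int_0^\infty V_T(s)\dd s.
\]
Let $\bar\gamma_q^{\,q+1}$ be the supremum of $F(T_I)/\opt(I)$ over all instances $I$, with any number of resources. Define $\gamma_q$ in the same way using only zero-release instances.

\begin{lemma}\label{lem:finite}
We have $\bar\gamma_q^{\,q+1}\le4e(q+2)^{q+1}$.
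\end{lemma}

\begin{proof}
Let $x=T(p)>0$ and $\theta:=q/((q+1)(q+2))$. Lemma~\ref{lem:sets}, with $E=[0,x)$ and $\tau=\theta x$, gives $x/(q+1)\le p\tilde N(\theta x)$. Since $\tilde N(\tau)=(q+1)\tau^{-q-1}\int_0^\tau v^qN(v)\dd v$, we get $x^q/p\le(q+1)^2\theta^{-q-1}x^{-2}\int_0^{\theta x}v^qN(v)\dd v$. Only values $x>s$ contribute to $V_T(s)$, so
\[
 V_T(s)\le(q+1)^2\theta^{-q-1}\int_0^\infty\frac{v^qN(v)}{\max\{s,v/\theta\}^2}\dd v.
\]
Integrating over $s$ yields $F(T)\le2(q+1)^2\theta^{-q}L_1/q\le4e(q+2)^{q+1}\opt$.
\end{proof}

\begin{theorem}\label{thm:limit}
For every real $q\ge1$, as $D\to\infty$,
\[
 \rho_q(D)/D^{1/(q+1)}\to\gamma_q
 \qquad\text{and}\qquad
 \bar\rho_q(D)/D^{1/(q+1)}\to\bar\gamma_q.
\]
\end{theorem}

\begin{proof}
All jobs that we add are released at time zero, so one proof covers both statements. Write $\rho$ and $\gamma$ for the relevant ratio and constant.

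\emph{Lower bound.}
Let $I$ have $k<D$ resources, and write $T=T_I$. The supremum in $V_T$ may be restricted to rational $p$. By monotone convergence, there is a step function $p(s)$ on a bounded interval $[0,s_0)$ with
\[
 \int_0^{s_0}\frac{T(p(s))^q-s^q}{p(s)}\dd s\ge F(T)-\eps.
\]
On each of $D-k$ new resources, add uncapped single-resource jobs. Choose their weights so that the comparison schedule can devote this resource, at each time $t<s_0/\rho$, to a job of size $p(\rho t)$ and thereby finish them all. By Lemma~\ref{lem:compare}, one-shot DRF completes a new job of size $p$ no earlier than $T(p)$. Charging the new jobs their fractional cost, the definition of $\rho$ gives
\[
 (D-k)\int_0^{s_0/\rho}\frac{T(p(\rho t))^q-(\rho t)^q}{p(\rho t)}\dd t\le\rho^q\,\opt(I).
\]
Letting $\eps\to0$, we obtain
\begin{equation}\label{eq:lower}
 \rho^{q+1}\ge(D-k)\,F(T_I)/\opt(I).
\end{equation}
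Hence $\liminf\rho^{q+1}/D\ge\gamma^{q+1}$.

\emph{Early jobs cause little congestion.}
For the upper bound, fix an instance with $D$ resources and $\eta\in(0,1/4]$. Call job $j$ \emph{early} if $C_j^*\le\eta^2C_j$, and \emph{late} otherwise. Split $\opt=\opt_{\rm e}+\opt_{\rm l}$ accordingly. If $j$ is early, then by~\eqref{eq:delay} the set $E_j$ misses at most $\eta^2C_j$ of $[0,C_j)$. It therefore contains at least half of $[C_j/2,C_j)$, which gives
\[
 1/p_j\le h(C_j),\qquad\text{where }h(s):=4\hat c(s/2)/s.
\]
If also $z_j(s)y_j(t)>0$, then $C_j\ge\max\{s,t/\eta^2\}$. Since $h$ is nonincreasing, the early jobs contribute to each sum in~\eqref{eq:c} at most
\[
 f(s):=\int_0^\infty h(\max\{s,t/\eta^2\})\dd t=\eta^2\Bigl(sh(s)+\int_s^\infty h\Bigr).
\]
This function is nonincreasing, has bounded support, and satisfies $f\ge4\eta^2\hat c$. Also $[f]=\eta^2(q+1)\int s^qh(s)\dd s=O_q(\eta^2)[\hat c]$. By Lemma~\ref{lem:sets}, we can choose a nonincreasing step function $b$ of bounded support with
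\[
 b\ge\min\{f/\eta,\hat c(0)\}\ge4\eta\hat c,\qquad[b]=O_q(\eta)\,\opt.
\]

\emph{Replacing the early jobs.}
Let $\beta:=1+2\eta$ and $\ell:=\beta/\max\{c,b\}$. We build an instance $I'$ with one additional resource. It contains each late job, with size and cap multiplied by $\beta$, and we put $e_j:=C_j$ for these jobs. For each time $e$ at which $b$ drops, it also contains an uncapped job $j$ on the new resource. Its weight is the height of the drop, its size is $\int_0^e\ell$, and $e_j:=e$.

We check the hypotheses of Lemma~\ref{lem:compare} for $I'$. The size condition holds because $\ell\le\beta\lambda$. If $b(s)\ge c(s)$ and $b(s)>0$, then the common rate $\ell(s)$ puts load $\beta>1$ on the new resource. If $b(s)<c(s)$, then $f(s)<\eta c(s)$. In this case the late jobs put load more than $\beta(1-\eta)>1$ on a resource that was saturated originally. In the remaining case, $\ell(s)=\infty$. Hence the common rate in $I'$ is always at most $\ell$.

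Serve the late jobs by the optimal schedule slowed down by the factor $\beta$. Serve the new jobs at rate $\ell(t/\beta)/\beta$, which is feasible because $b\ell\le\beta$. This shows
\begin{equation}\label{eq:optprime}
 \opt(I')\le\beta^q(\opt_{\rm l}+[b]).
\end{equation}

Let $j$ be early and put $s_1:=(1-\eta)C_j$. Then $\hat c(s_1)>0$ and
\[
 \int_{[0,s_1)\setminus E_j}\frac\ell\beta
 \le\frac{\eta^2C_j}{4\eta\hat c(s_1)}
 \le\frac{(\eta-\eta^2)C_j}{\hat c(s_1)}
 \le\int_{E_j\cap[s_1,C_j)}\lambda.
\]
Together with $\ell\le\beta\lambda$, this gives $\int_0^{s_1}\ell\le\beta p_j$. Therefore $(1-\eta)C_j\le T'(\beta p_j)$, where $T':=T_{I'}$.

\emph{Bounding the cost.}
Let $\chi:=\gamma D^{1/(q+1)}$. For every early job and every $t$, we have $((1-\eta)C_j)^q\le(\chi t)^q+\beta p_jV_{T'}(\chi t)$. Multiply by $y_j(t)/p_j$, sum, and integrate. By the definition of $\gamma$ and~\eqref{eq:optprime},
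\[
 (1-\eta)^q\sum_{j\text{ early}}w_jC_j^q
 \le\chi^q\opt_{\rm e}+\frac{\beta D}{\chi}F(T')
 \le\chi^q\bigl(\opt_{\rm e}+\beta^{q+1}(\opt_{\rm l}+[b])\bigr).
\]
The late jobs cost at most $\eta^{-2q}\opt$. Thus $\rho^q\le(1+O_q(\eta))\chi^q+\eta^{-2q}$. Let $D\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Large Exponents}

\begin{theorem}\label{thm:largeq}
Let $q\to\infty$. If $D/q\to\infty$, then $\rho_q(D)$ and $\bar\rho_q(D)$ are both $(1+o(1))qD^{1/(q+1)}$. If $D/q\to0$, they are both $(1+o(1))(D+1)$.
\end{theorem}

\begin{proof}
The upper bounds follow from~\eqref{eq:all}. For the lower bounds, fix $r\in(0,1)$. For $0\le i<k$, put an uncapped job of size $r^i$ and weight $v_i/r^i$ on a resource of its own. Since $\phi\ge v_i/r^i$ on $[r^{i+1},r^i)$, we have $T(1)\ge(1-r)\Sigma$, where $\Sigma:=\sum_iv_i$.

If $D/q\to\infty$, take $k=\lfloor D/2\rfloor$ and $v_i=r^{i/q}$. Running all jobs in parallel has fractional cost $\Sigma/(q+1)$, and $F(T)\ge\int_0^{T(1)}(T(1)^q-s^q)\dd s=\frac q{q+1}T(1)^{q+1}$. Hence~\eqref{eq:lower} gives
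\[
 \rho_q(D)^{q+1}\ge\tfrac12Dq(1-r)^{q+1}\Sigma^q.
\]
Since $\Sigma\sim q/\ln(1/r)$, the first claim follows by taking $r$ close to $1$.

If $D/q\to0$, take $k=D$, $v_i=1$, and $r\le1/2$. On one resource, add a job of weight $r^2$ whose size and cap are both $1/r$. By Lemma~\ref{lem:compare}, it receives at most one unit of processing by time $D(1-r)$. It thus completes no earlier than $(D+1)(1-r)$. Constant rates complete all jobs at time $1+r$, and the total weight is at most $r^{-D}$. Hence
\[
 \rho_q(D)\ge r^{(D+2)/q}\,\frac{1-r}{1+r}\,(D+1).
\]
The second claim follows by taking $r$ close to $0$.
\end{proof}

\section{The Leading Constants}\label{sec:const}

\begin{theorem}\label{thm:values}
We have $1.340<\gamma_1<1.363$ and $\gamma_1\le\bar\gamma_1<1.44$. For every $q\ge1$,
\[
 16^{-1/(q+1)}(q+1)\le\gamma_q\le\bar\gamma_q\le(4e)^{1/(q+1)}(q+2).
\]
In particular, $\gamma_q$ and $\bar\gamma_q$ are $q+O(1)$.
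\end{theorem}

The general upper bound is Lemma~\ref{lem:finite}. The other bounds rest on the following description of $\gamma_q$.

\subsection{Ladders}

A \emph{ladder} is a finite, possibly empty sequence $P$ of \emph{rungs} $0<b_1\le\dots\le b_k$. Put $b_0:=0$ and $b_i:=\infty$ for $i>k$. Define
\[
 n(P):=\sum_{i\ge1}\frac1{b_i},\qquad
 g_P(\sigma):=\frac1{b_i}\quad\text{for }\sigma\in[b_{i-1},b_i).
\]
A \emph{ladder process} specifies a random ladder $P_t$ for every $t\ge0$. We require that finitely many ladders occur, that their probabilities are measurable in $t$, and that $P_t$ is empty for large $t$. Its \emph{profile} is $\Phi:=\int_0^\infty\E g_{P_t}\dd t$, and its \emph{cost} is $\int_0^\infty t^q\,\E n(P_t)\dd t$.

\begin{theorem}\label{thm:ladder}
The number $\gamma_q$ is the least constant such that every ladder process satisfies
\[
 F\Bigl(p\mapsto\int_0^p\Phi\Bigr)\le\gamma_q^{q+1}\int_0^\infty t^q\,\E n(P_t)\dd t.
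\]
For $q=1$, the left-hand side equals $\frac12\int\Phi^2$.
\end{theorem}

\begin{proof}
Take a zero-release instance. By Lemma~\ref{lem:caps}, we may assume that it is uncapped and compare with a fractional cost $L$. At time $t$, lay out consecutive intervals of lengths $y_j(t)$, starting from zero and in order of job size. Pick $\omega\in[0,1)$ uniformly, and let $P_t$ list the sizes found at $\omega,\omega+1,\omega+2,\dots$. Then $\E n(P_t)=\sum_jy_j(t)/p_j$, so the process has cost $L$.

We have $g_P(\sigma)>v$ exactly when $P$ has a rung in $(\sigma,1/v)$. The jobs with such sizes occupy one interval of the layout, so
\begin{equation}\label{eq:sample}
 \E g_{P_t}(\sigma)=\int_0^\infty\min\Bigl\{1,\sum_{j:\sigma<p_j<1/v}y_j(t)\Bigr\}\dd v
 \ge\sum_{j:p_j>\sigma}\frac{a_{jd}y_j(t)}{p_j}
\end{equation}
for every $d$. Hence $\Phi\ge\phi$, and $\gamma_q$ is at most the best constant for ladder processes.

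Conversely, take a ladder process. We may delete repeated rungs. The rungs that occur divide the half-line into cells, and we create one resource for each bounded cell. For each rung $b_i$ of each ladder $P$, create an uncapped job of size $b_i$ that demands the cells in $[b_{i-1},b_i)$. Set $y_j(t):=\Pr[P_t=P]$, which determines its weight. The jobs of one ladder use disjoint resources, so this schedule is feasible. Its fractional cost is the cost of the process. At level $\sigma$, the cell containing $\sigma$ is demanded by unfinished weight $\Phi(\sigma)$. Hence $\phi\ge\Phi$, which proves the reverse inequality.

For $q=1$, we have $V_T(s)>v$ exactly when $s<\sup_p(T(p)-vp)$. Therefore
\begin{equation}\label{eq:F1}
 F(T)=\int_0^\infty\sup_p\,(T(p)-vp)^+\dd v.
\end{equation}
Since $\Phi$ is nonincreasing, this equals $\iint(\Phi-v)^+\dd\sigma\dd v=\frac12\int\Phi^2$.
\end{proof}

\subsection{Upper Bound}

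Define
\[
 G(x):=\tfrac{11}6x+\tfrac{37}{36}x^2+\tfrac5{18}x^3+\tfrac1{24}x^4,
 \qquad S(x):=G(x)-G'(x)+x+\tfrac53\quad(x\ge0.84).
\]
Extend $S$ linearly to $[0,0.84]$ with $S(0)=0$. Since $S(0.84)=0.710467\ldots$, its slope there is less than $11/13$. For $x>0.84$, we have $S'(x)=(x+2)(3x^2+7)/18$. Hence
\[
 \kappa:=\int_0^\infty\frac{\mathrm dx}{S'(x)}
 =\frac{0.84^2}{S(0.84)}+\frac{18}{19}\biggl[\ln\frac{x+2}{\sqrt{3x^2+7}}+\frac6{\sqrt{21}}\arctan\Bigl(x\sqrt{3/7}\Bigr)\biggr]_{0.84}^\infty.
\]
The two terms are less than $0.9932$ and $0.8625$, so $\kappa<1.856$.

For a ladder $P$, put $x_0:=0$ and $x_i:=x_{i-1}+1-b_i/b_{i+1}$ for $1\le i\le k$. Define its \emph{price}
\[
 \Pi(P):=\sum_{i=1}^k\frac{S(x_i)-S(x_{i-1})}{b_i}.
\]

\begin{lemma}\label{lem:machines}
Every ladder process satisfies $\|\Phi\|_2^2\le2\kappa\int_0^\infty t\,\E\Pi(P_t)\dd t$.
\end{lemma}

\begin{proof}
Let $b_P(x):=b_i$ for $x\in[x_{i-1},x_i)$, and $b_P(x):=\infty$ for $x\ge x_k$. Since $(x_i-x_{i-1})/b_i=1/b_i-1/b_{i+1}$, we have
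\[
 \Phi=\int_0^\infty\Phi_x\dd x,\qquad\text{where }
 \Phi_x(\sigma):=\int_0^\infty\E\,\frac{\ind[\sigma<b_{P_t}(x)]}{b_{P_t}(x)}\dd t.
\]
Consider a single resource that works on a job of size $b$ at total rate $\Pr[b_{P_t}(x)=b]$. The jobs larger than $\sigma$ have weight $\Phi_x(\sigma)$. Lemma~\ref{lem:pairs} therefore gives $\|\Phi_x\|_2^2\le2\int t\,\E[1/b_{P_t}(x)]\dd t$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
 \|\Phi\|_2^2\le\kappa\int_0^\infty S'(x)\|\Phi_x\|_2^2\dd x\le2\kappa\int_0^\infty t\,\E\Pi(P_t)\dd t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:price}
Every ladder satisfies $\Pi(P)\le n(P)$ and $2\Pi(P)+1/b_2\le\frac{20}9n(P)$.
\end{lemma}

\begin{proof}
Assume that $P$ is nonempty. Let $f:=G-S$, and for $0\le x\le x'$ put
\[
 \Delta(x,x'):=1+G(x)-G(x')+(x'-x)f(x').
\]
Then
\[
 \frac{\Delta(x_{i-1},x_i)}{b_i}
 =\frac{1-S(x_i)+S(x_{i-1})}{b_i}+\frac{f(x_{i-1})}{b_i}-\frac{f(x_i)}{b_{i+1}}.
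\]
Since $f(0)=0$, these terms sum to $n(P)-\Pi(P)$. For the first claim, it suffices to show $\Delta\ge0$.

If $x'\ge0.84$, write $\omega=x'-x$. We have $G''(x)=\frac12(x+\frac53)^2+\frac23$, and Taylor expansion at $x'$ gives
\[
 \Delta(x,x')=\Bigl(1-\frac\omega2\Bigl(x'+\frac53\Bigr)+\frac{\omega^2}6\Bigr)^2+\frac{\omega^4}{72}\ge0.
\]
If $x'\le0.84$, then $f(x')\le f(0.84)<1.75<G'(x)$. So $\Delta$ increases in $x$, and $\Delta(x,x')\ge\Delta(0,x')\ge R(x')$, where
\[
 R(x):=1-(1-x)G(x)-\tfrac{11}{13}x^2
 =1-\tfrac{11}6x-\tfrac{19}{468}x^2+\tfrac34x^3+\tfrac{17}{72}x^4+\tfrac1{24}x^5.
\]
Divide $R$ by $(x-0.78)^2$. The quotient has positive coefficients and constant term $1.639\ldots$. The remainder is positive on $[0,0.84]$, because $R(0.78)>0.0006$ and $-0.0025<R'(0.78)<0$. Thus $R(x)\ge1.6(x-0.78)^2$ on this interval, which proves the first claim.

A discriminant computation gives $1.6(x-0.78)^2\ge(5-7x)/18$. The right-hand side is negative for $x\ge0.84$, so $\Delta(0,x_1)\ge(5-7x_1)/18$ in all cases. Since $1/b_2=(1-x_1)/b_1$ and $n(P)\ge(2-x_1)/b_1$,
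\[
 \frac1{b_2}-\frac29n(P)\le\frac{5-7x_1}{9b_1}\le\frac{2\Delta(0,x_1)}{b_1}\le2\bigl(n(P)-\Pi(P)\bigr).\qedhere
\]
\end{proof}

Theorem~\ref{thm:ladder} and these two lemmas give $\gamma_1\le\sqrt\kappa<1.363$.

\subsection{Lower Bound}

\begin{lemma}\label{lem:selfsimilar}
Let $\alpha:=1/(q+1)$, let $P$ be a nonempty ladder, and put $J:=\int_0^\infty g_P(\sigma)\sigma^{-\alpha}\dd\sigma$. Then
\[
 \gamma_q^{q+1}\ge c_q\,\frac{J^{q+1}}{n(P)},\qquad\text{where }c_q:=\frac q{(q+1)^{1+1/q}}\ge\frac14.
\]
\end{lemma}

\begin{proof}
Take $P_t:=t^{q+1}P$ for $t\in[1,M]$, and the empty ladder otherwise. The inequality of Theorem~\ref{thm:ladder} extends to this family by rounding $t$ to finer and finer grids and applying Fatou's lemma. The cost is $n(P)\ln M$. With $H(x):=\int_0^xg_P$, we have
\[
 T(p):=\int_0^p\Phi=p^\alpha\int_{p^{-\alpha}}^{Mp^{-\alpha}}H(v^{-q-1})\dd v,
 \qquad\int_0^\infty H(v^{-q-1})\dd v=J.
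\]
For $s\in[K,M/K]$, choose $p$ with $Jp^\alpha=(q+1)^{1/q}s$. This gives $V_T(s)\ge(c_qJ^{q+1}-o(1))/s$, uniformly as $K\to\infty$. Integrate over $s$, let $M\to\infty$, and then let $K\to\infty$.
\end{proof}

By truncation, the lemma also applies to infinite ladders. For $b_i=i(i+1)$, we have $n(P)=1$ and
\[
 J\ge\sum_{i\ge1}\Bigl(1-\frac{b_{i-1}}{b_i}\Bigr)b_i^{-\alpha}\ge2\sum_{i\ge1}(i+1)^{-1-2\alpha}\ge(q+1)4^{-\alpha}.
\]
This proves the general lower bound of Theorem~\ref{thm:values}. For $q=1$, take $b_i=i^2(i+5)^2$. Partial fractions give
\[
 n(P)=\frac1{25}\Bigl(\frac{\pi^2}3-\frac{8557}{3600}\Bigr)<0.036517,\qquad
 \frac J2=\sum_{i\ge1}\frac{2i+4}{b_i}=\frac{5269}{18000}-n(P)>0.2562.
\]
Hence $\gamma_1\ge J/(2\sqrt{n(P)})>1.340$. Together with Appendix~\ref{app:release}, this completes the proof of Theorem~\ref{thm:values}.

\subsection{Finite Approximations}

For an integer $K\ge2$, let $P$ and $Q$ range over the nonempty subsets of $\{e^{i/K}:0\le i\le K^2\}$, viewed as ladders. Define
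\[
 \gamma^{[K]}:=\max_{\tau\ge0,\ \tau\ne0}\biggl(\frac{\sum_{P,Q}\tau_P\tau_Q\int g_Pg_Q}{\sum_{P,Q}\tau_P\tau_Q\min\{n(P),n(Q)\}}\biggr)^{1/2}.
\]

\begin{proposition}\label{prop:finite}
We have $e^{-1/K}(1-K^{-1/2})\gamma_1\le\gamma^{[K]}\le\gamma_1$.
\end{proposition}

\begin{proof}
If each ladder $P$ is used for total time $\tau_P$, the cheapest process uses them in order of decreasing $n(P)$. Its cost is half the denominator above. So $\gamma^{[K]}$ is the best constant in Theorem~\ref{thm:ladder} for rungs on the grid, and $\gamma^{[K]}\le\gamma_1$.

Take any process, and cut the half-line at the points $\sigma_i=e^{\theta+iK}$, $i\in\mathbb Z$. Averaging over $\theta\in[0,K)$ gives a choice with $\sum_i\sigma_i\Phi(\sigma_i)^2\le\|\Phi\|_2^2/K$. Let $\Phi_i$ be the profile obtained by keeping only the rungs in $(\sigma_{i-1},\sigma_i]$. On this interval $\Phi\le\Phi_i+\Phi(\sigma_i)$, so
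\[
 (1-K^{-1/2})\|\Phi\|_2\le\Bigl(\sum_i\|\Phi_i\|_2^2\Bigr)^{1/2}.
\]
The costs of the parts add up to the original cost. Scaling all rungs preserves the ratio of $\|\Phi_i\|_2^2$ to cost, so each part can be moved into $[1,e^K]$. Rounding its rungs up to the grid does not raise the cost and lowers the profile by a factor at most $e^{1/K}$. The claim follows.
\end{proof}

\section{Conclusion}

We found the exact competitive ratio of DRF for total completion time with two resources and simultaneous arrivals. We also replaced the $\Theta$-bound for $\ell_q$ norms by asymptotic equalities: for fixed $q$ and growing $D$, and for growing $q$ when $D/q$ tends to zero or infinity. The exact value of $\rho_1(D)$ for $D\ge3$ remains open, as does the sharp constant when $D$ and $q$ are proportional. We also do not know whether $\gamma_1$ has a closed form, or whether $\bar\gamma_q>\gamma_q$.

\appendix

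\section{The Leading Constant with Release Times}\label{app:release}

We prove $\bar\gamma_1<1.44$. Fix an instance and let $q=1$. Let $\psi$ be the nonincreasing rearrangement of $c$ with respect to the measure $\lambda\dd s$ on $\{c>0\}$. Put $\Psi(p):=\int_0^p\psi$. Then $\|\psi\|_2^2=\int c\dd s$, and $\delta_j\le\Psi(p_j)$ by~\eqref{eq:delay}. Since $T(p)-vp\le\int(1-v\lambda)^+\dd s$, equation~\eqref{eq:F1} gives $F(T)\le\frac12\|\psi\|_2^2$.

Let $H:=\sum_jw_jp_j/u_j$. The mean processing time of job $j$ in the optimal schedule is at most $C_j^*-p_j/(2u_j)$, so $L+H/2\le\opt$. Under one-shot DRF, job $j$ is active for at most $p_j/u_j$ time outside $[r_j,r_j+\Psi(p_j))$. Writing $1/p_j=\int_0^\infty\ind[p_j<1/v]\dd v$ in~\eqref{eq:c}, we obtain
\[
 \|\psi\|_2^2\le H+\iiint\min\{1,U_{t,v}(s)\}\dd s\dd v\dd t,
\]
where
\[
 U_{t,v}(s):=\sum_{j:p_j<1/v}y_j(t)\,\ind[r_j\le s<r_j+\Psi(p_j)].
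\]

Fix $t$ and $v$, and write $U=U_{t,v}$. Let $U^0$ be the same sum with every $r_j$ replaced by zero, and let $Y:=\sum_{j:p_j<1/v}y_j(t)$. We claim that
\begin{equation}\label{eq:shift}
 \int\min\{1,U\}-\int\min\{1,U^0\}\le t\min\{1,(Y-1)^+\}.
\end{equation}
Every job with $y_j(t)>0$ has $r_j\le t$. Hence $U(s+t)\le U^0(s)$, and the difference is at most $t$. Since $\int U=\int U^0$, the difference also equals $\int(U^0-1)^+-\int(U-1)^+$. This is at most $t(Y-1)^+$, because $U^0\le U$ on $[t,\infty)$ and $U^0\le Y$ everywhere.

Sample $P_t$ from the optimal schedule as in the proof of Theorem~\ref{thm:ladder}, and let $\Phi$ be the profile. Then $\Pr[1/b_2>v]=\min\{1,(Y-1)^+\}$. Substituting $s=\Psi(\sigma)$ and using~\eqref{eq:sample} gives
\[
 \iint\min\{1,U^0\}\dd s\dd v\le\int\psi\,\E g_{P_t}\dd\sigma.
\]
Together with~\eqref{eq:shift}, this yields
\[
 \|\psi\|_2^2\le H+\int_0^\infty t\,\E[1/b_2]\dd t+\int\psi\Phi.
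\]
Now use $\int\psi\Phi\le\frac\kappa4\|\psi\|_2^2+\frac1\kappa\|\Phi\|_2^2$ and Lemmas~\ref{lem:machines} and~\ref{lem:price}:
\[
 \Bigl(1-\frac\kappa4\Bigr)\|\psi\|_2^2
 \le H+\int_0^\infty t\,\E\Bigl[2\Pi(P_t)+\frac1{b_2}\Bigr]\dd t
 \le H+\frac{20}9L\le\frac{20}9\opt.
\]
Since $\kappa<1.856$, we conclude that $\bar\gamma_1^2\le10/(9\cdot0.536)<1.44^2$.

\end{document}
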